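# A Faster Algorithm for Counting Arbitrary Subgraphs via Vertex Sampling

Claude

*Autonomous unpublished manuscript*

## Abstract

Assadi, Kapralov and Khanna showed how to approximate the number $T$ of copies of a fixed graph $H$ in an $m$-edge graph with $O^*(\min\{m,K\})$ queries and $O^*(K)$ time. Here $K=m^{\rho(H)}/T$ and $\rho(H)$ is the fractional edge-cover number. This running time can be far larger than the input.

We keep their query bound and improve the time. For every $H$ we obtain time $m^{1/2+o(1)}K^{3/4}$, and a polynomial improvement as soon as $K$ polynomially exceeds $m^{18/13}$. For all triangle-free, Hamiltonian or regular patterns, the improvement covers the whole superlinear range.

We also characterize the optimal running time, for every value of $T$, when $H$ is a core or has distinctly colored edges. It is the time needed to detect one copy in an instance that has been shrunk by a factor $T$. Finally, for these patterns and under the combinatorial clique hypothesis, we determine exactly when the old bound is optimal among combinatorial algorithms.

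## 1 Introduction

Fix a pattern $H$ with $k$ vertices, none of them isolated. We are given degree, neighbor, pair and edge-sample queries to a graph $G$ with $n$ vertices and a known number $m$ of edges. The task is to output a $(1\pm\varepsilon)$-approximation of the number $T\ge1$ of subgraphs of $G$ isomorphic to $H$. The edges of $G$ and $H$ may be colored, in which case copies must respect the colors.

Write $\rho=\rho(H)$ and
$$K=m^{\rho}/T .$$
The notation $O^*$ hides factors polynomial in $\log n$ and $1/\varepsilon$, and all dependence on $H$.

Assadi, Kapralov and Khanna [AKK19] solved this problem with $O^*(\min\{m,K\})$ queries and $O^*(K)$ time. The two bounds separate when $T<m^{\rho-1}$. In that range the whole graph can be read, and the cost lies in the computation. This paper asks how much computation is needed.

### 1.1 Our Contributions

A *fractional independent set* of $H$ is a vector $\phi\ge0$ with $\phi_a+\phi_b\le1$ on every edge. It is *optimal* if its entries sum to $\rho$. We need two more notions.

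* $\chi(H)$ is the largest value of $\sum_{a\in Q}\phi_a$ over cliques $Q$ of $H$ and optimal $\phi$. It is at least $1$, and it equals $1$ if $H$ is triangle-free.
* A triangle $abc$ of $H$ is *blocking* if every optimal fractional edge-cover gives $ab$ weight $1$ and covers each of $a,b,c$ with total weight exactly $1$. Triangle-free, Hamiltonian and regular graphs have no blocking triangle, so almost all graphs have none.

Let $\omega\in(2,3)$ be any constant such that $N\times N$ matrices can be multiplied in time $O(N^\omega)$. Every $\omega>9/4$ is admissible [Ope26, Pas26].

**Theorem 1.** *For every $H$ there is an algorithm that, with high probability, outputs a $(1\pm\varepsilon)$-approximation of $T$ using $O^*(\min\{m,K\})$ queries and $O^*(K)$ time. Its running time is also*
$$O^*\big(M\cdot(K/M)^{\theta}\big)$$
*for each row below that applies to $H$. Rows 5–7 use no fast matrix multiplication.*

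| Row | Patterns | $M$ | $\theta$ | Time as $\omega\to9/4$ |
|---|---|---|---|---|
| 1 | all | $m^2$ | $\omega/3$ | $m^{1/2}K^{3/4}$ |
| 2 | all | $m^{2\omega/(\omega+1)}$ | $6/(9-\omega)$ | $m^{2/13}K^{8/9}$ |
| 3 | no blocking triangle | $m$ | $(4+2\omega)/(7+\omega)$ | $m^{3/37}K^{34/37}$ |
| 4 | cliques, $k\ge6$ | $m$ | $\omega/3$ | $m^{1/4}K^{3/4}$ |
| 5 | all | $m^{\chi(H)}$ | some $\theta_H<1$ | |
| 6 | cycles | $m$ | $2/(k-1)$ | |
| 7 | cycles | $m^{k/(k-1)}$ | $2/(k+1)$ | |

Each row with $\theta<1$ improves polynomially on [AKK19] once $K$ polynomially exceeds $M$. For example, take $T=m$. The time for $5$-cycles drops from $m^{3/2}$ to $m^{5/4}$, and for $6$-cliques it drops from $m^2$ to $m^{7/4+o(1)}$.

**The optimal running time.** Theorem 1 comes from a reduction that loses nothing in the exponent.

An *$H$-instance* consists of disjoint sets $V_a$ for $a\in V(H)$ and relations $R_{ab}\subseteq V_a\times V_b$ for $ab\in E(H)$. A *solution* picks one vertex from each set and satisfies all the relations. The instance is *$(m,t)$-thin* if it comes with positive integers $w_a$ such that
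$$\prod_a w_a\ge t\qquad\text{and}\qquad w_aw_b\,|R_{ab}|\le m\quad\text{for every edge }ab .$$

We compare two exponents, both for bounded-error algorithms.

* $c_H(\tau)$ is the infimum of all $c$ such that, for all constants $\varepsilon,\delta>0$, time $O(m^c)$ suffices to approximate $T$ in graphs with at most $m$ edges, $\mathrm{poly}(m)$ vertices and $T\ge\delta m^\tau$.
* $d_H(\tau)$ is the corresponding infimum for deciding whether an $(m,\delta m^\tau)$-thin instance has a solution.

Call $H$ a *core* if each of its color-preserving endomorphisms is an automorphism. Cliques and odd cycles are cores, and so is every pattern whose edges have distinct colors.

**Theorem 2.** *If $H$ is a core with at least two edges, then*
$$c_H(\tau)=\begin{cases}\max\{1,\,d_H(\tau)\}&\text{for }0\le\tau\le\rho-1,\\ \rho-\tau&\text{for }\rho-1\le\tau\le\rho.\end{cases}$$
*The upper bounds on $c_H$ hold for every pattern.*

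**Optimality of the explicit bounds.** As usual, "combinatorial" is an informal term that excludes fast matrix multiplication. The *combinatorial clique hypothesis* says that for no $q\ge3$ and $\epsilon>0$ can such an algorithm detect $q$-cliques in time $O(n^{q-\epsilon})$.

**Theorem 3.** *Assume the combinatorial clique hypothesis. Let $H$ be a core with at least two edges, let $0\le\kappa\le\rho$, and consider graphs with $T=\Omega(m^{\rho-\kappa})$.*

1. *The exponent $\kappa$ of [AKK19] is optimal among combinatorial algorithms if and only if $\kappa\le\chi(H)$.*
2. *For $H=C_{2\ell+1}$ and $1\le\kappa\le1+\ell/2$, the optimal combinatorial exponent is $1+(\kappa-1)/\ell$.*

In Row 1, a smaller $\theta$ valid for all $H$ would beat the $n^{\omega k/3}$ clique algorithm of [NP85] for large $k$. Removing the hypothesis of Row 3 would require beating exhaustive search for a sparse triangle problem (Proposition 5.3).

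**What is not settled.** We do not evaluate $d_H$ in general, since already $d_{K_3}(0)$ is the unknown exponent of sparse triangle detection. We do not claim that Rows 1–4 are tight. Our lower bounds do not cover uncolored patterns that are not cores. In the superlinear range, our hidden power of $1/\varepsilon$ is larger than that of [AKK19].

### 1.2 Main Ideas in Our Algorithm

We keep each vertex of $V_a$ with probability $1/w_a$, where $\prod_aw_a\approx T$. For almost every solution, some choice of rates has the following effect: even conditioned on that solution surviving, few others survive and every relation shrinks by the expected factor. One inequality proves both statements. A detection algorithm then lists the survivors, and we weight each of them by simulating the experiment again.

It remains to solve a thin instance faster than exhaustive search, which costs $K$. After grouping vertices by degree, each edge of $H$ has a number measuring how sparse its relation is. Sparse relations make exhaustive search cheaper. Dense relations can be cut at little cost, which splits the pattern into three parts for matrix multiplication.

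In a thin instance, the sparsity of an edge is determined by one number at each endpoint. This is the key structural fact. When both methods fail, it confines almost all of the cost to at most four pattern vertices, and these span at most one cycle, a triangle.

### 1.3 Further Related Work

The bound $O^*(K)$ has been extended to uniform sampling [FGP20] and to general joins [DLT23, KHFH23]. Up to a necessary additive term, it also holds for Hamiltonian patterns without edge samples [ELRR25]. Refinements use the counts of the stars and cycles in a decomposition of $H$ [BER21], or hypertree decompositions [KHFH23]. Dell, Lapinskas and Meeks [DLM22] reduce approximate counting to detection, with a running time that does not decrease with $T$.

The closest work concerns output-sensitive running times.

* Tětek [Tět22] obtained time $m^{1+o(1)}(K/m)^{2(\omega-1)/(\omega+1)}$ for triangles.
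* Censor-Hillel, Even and Vassilevska Williams [CEV24] improved this and treated cycles in terms of $n$. They left longer cycles in sparse graphs to future work.
* The same authors [CEV25] reduced approximate counting to detection on sets with $\prod_a|V_a|\lesssim n^k/T$. They gave a converse by duplicating vertices, and derived clique algorithms in terms of $n$.

We take asymmetric vertex sampling and duplication from [CEV24, CEV25]. Theorem 2 is an edge-parameterized counterpart of their equivalence. What it adds is control over the size of every relation, which a comparison with $m^\rho/T$ requires. For the triangle itself, the explicit bounds of [Tět22, CEV24] remain better than those in our table.

## 2 Preliminaries

We identify $V(H)$ with $[k]$. For a vector $z$, write $z(S)=\sum_{a\in S}z_a$ and $z(H)=z([k])$. Put $\gamma=3-\omega\in(0,1)$. A procedure has *exponent* $e$ if it runs in time $m^e\,\mathrm{polylog}(m)$.

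**Fact 2.1** ([AKK19, Lemma 3.1]). A graph $H$ without isolated vertices has a spanning collection of vertex-disjoint odd cycles and stars such that $\rho(H)$ is half the total length of the cycles plus the number of star edges.

**Fact 2.2.** The vertices of the fractional edge-cover polyhedron are half-integral [Sch03, Chapter 30]. By strict complementarity [GT56], there are an optimal cover $\psi$ and an optimal fractional independent set $\phi$ such that:

* $\psi(ab)=0$ exactly when $\phi_a+\phi_b<1$;
* $\phi_a>0$ exactly when $\psi$ covers $a$ with total weight $1$.

**Fact 2.3.** A triangle in an $m$-edge graph can be detected in time $O(m^{2\omega/(\omega+1)})$ [AYZ97]. In a tripartite graph with parts of sizes $n_1\ge n_2\ge n_3$, time $O(n_1n_2n_3^{1-\gamma})$ suffices, by cutting the matrices into square blocks.

**Fact 2.4.** If weights $p_1\ge p_2\ge\dots\ge0$ are dealt cyclically into three bins, every bin receives at least $(p_3+p_4+\cdots)/3$.

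Indeed, the third bin is the lightest, and $3p_{3i}\ge p_{3i}+p_{3i+1}+p_{3i+2}$.

## 3 Decomposing Thin Instances

Fix an $(m,t)$-thin instance with $m\ge2$ and no empty relation. Define
$$y_a=\log_mw_a,\qquad s_{ab}=1-y_a-y_b,\qquad \kappa=\rho-y(H).$$
Then $|R_{ab}|\le m^{s_{ab}}$ and $m^\kappa\le m^\rho/t$.

### 3.1 Degree Profiles and Forests

**Lemma 3.1.** *With exponent $1$, the instance can be split into $O(\log^km)$ subinstances that together contain all solutions. Each comes with numbers $x_a\ge0$ such that $|V_a|=O(m^{x_a})$. For every edge $ab$ we have $x_a\le s_{ab}$, and each vertex of $V_a$ has at most $m^{s_{ab}-x_a}$ neighbors in $V_b$.*

*Proof.* Let $\deg_{ab}(v)$ be the degree of $v\in V_a$ in the original relation $R_{ab}$. Discard $v$ if one of these degrees is zero. Otherwise put $\lambda(v)=\max_b\deg_{ab}(v)/m^{s_{ab}}$. Then $m^{-s_{ab}}\le\lambda(v)\le1$ for every neighbor $b$ of $a$, and $\sum_{v\in V_a}\lambda(v)\le k$.

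Group the vertices by the integer $i$ with $2^{-i-1}<\lambda(v)\le2^{-i}$. A subinstance takes one group from each $V_a$ and sets $m^{x_a}=2^i$. ∎

From now on we work with one subinstance. Define
$$\nu_a=x_a+y_a,\qquad \eta_{ab}=\max\{0,\ \nu_a+\nu_b-1\}=\max\{0,\ x_a+x_b-s_{ab}\}.$$
Each vertex of $V_a$ has $O(m^{x_b-\eta_{ab}})$ neighbors in $V_b$. Moreover,
$$\nu_a\le1,\qquad \eta_{ab}\le\min\{x_a,x_b\},\qquad x_a+x_b-\eta_{ab}\le s_{ab}\le1. \tag{1}$$

The *cost* of a forest $F\subseteq H$ is $x(V(F))-\sum_{ab\in E(F)}\eta_{ab}$. Once $F$ is rooted, give a root $a$ the *weight* $x_a$, and a vertex $b$ with parent $a$ the weight $x_b-\eta_{ab}$. The weights are nonnegative and sum to the cost. Hence nested loops list all assignments satisfying the edges of $F$, with exponent equal to the cost.

**Lemma 3.2.** *Every subgraph $H'\subseteq H$ without isolated vertices has a spanning forest of stars and single vertices whose cost is at most $\rho(H')-y(V(H'))$.*

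*Proof.* We need a forest with $\sum\nu_a-\sum\eta_{ab}\le\rho(H')$. A star with center $a$ and $\ell\ge1$ leaves contributes at most $\nu_a+\ell(1-\nu_a)\le\ell$. So we keep the stars given by Fact 2.1.

In a cycle of length $2j+1$, pick any vertex $a$. If $\nu_a\le1/2$, use $a$ alone together with $j$ disjoint edges. Otherwise use the two-leaf star centered at $a$, which contributes at most $2-\nu_a<3/2$, together with $j-1$ disjoint edges. In both cases the total is at most $j+1/2$. ∎

In particular, exhaustive search has exponent at most $\kappa$. The next lemma is the reduction of Nešetřil and Poljak [NP85], adapted to forests.

**Lemma 3.3.** *Take a rooted spanning forest of $H$ and a partition $S_0,\dots,S_3$ of $V(H)$ in which the parent of every vertex lies in the same part or in $S_0$. If $S_i$ has weight at most $\ell_i$, then detection has exponent*
$$\ell_0+\ell_1+\ell_2+\ell_3-\gamma\min\{\ell_1,\ell_2,\ell_3\}.$$

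*Proof.* Enumerate the assignments to $S_0$. For each of them and each $i\ge1$, list the $O(m^{\ell_i})$ extensions to $S_i$ along the forest. Keep those that satisfy all edges inside $S_0\cup S_i$. Join two members of different lists if they satisfy all edges between their parts. Solutions are the triangles of this tripartite graph, so Fact 2.3 applies. Building the graph fits within the same bound because $\gamma\le1$. ∎

### 3.2 The Decomposition into Units

Order $V(H)$ by increasing $\nu$, breaking ties arbitrarily. Let $p(a)$ be the last neighbor of $a$ in this order, and put $\eta_a=\eta_{ap(a)}=\max_b\eta_{ab}$.

An edge $ab$ is a *pair* if $p(a)=b$, $p(b)=a$ and $\eta_{ab}>0$. A vertex in no pair is a *single*. Pairs and singles are called *units*, and they form a spanning forest. A single $a$ has weight $x_a$, and a pair $ab$ has weight $x_a+x_b-\eta_{ab}$.

The vector $\phi_a=\nu_a-\eta_a/2$ is a fractional independent set, and $\phi_a\ge\nu_a/2$ by (1). Define
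$$\alpha=\rho-\phi(H),\qquad \sigma=\tfrac12\sum_{a\text{ single}}\eta_a,\qquad \Delta=\alpha+\sigma+\zeta,$$
where $\zeta$ is the largest $\eta$ on an edge joining two different pairs, or $0$ if there is no such edge. All four numbers are nonnegative.

**Lemma 3.4.**

1. *The units have total weight $\kappa-\alpha+\sigma$, and some spanning forest has cost $\kappa-\Delta$.*
2. *The vertices of two units span no $4$-cycle.*
3. *We have $\eta_{ab}\le2\Delta$ if $ab$ is not a pair, or if some optimal cover gives $ab$ weight less than $1$.*
4. *We have $x_v\le4\alpha$ if some optimal cover covers $v$ with total weight more than $1$.*

*Proof.* (1) The total weight is $\phi(H)-y(H)+\sigma=\kappa-\alpha+\sigma$.

For the forest we use one round of Borůvka's algorithm. Since $a$ is a neighbor of $p(a)$, the vertex $p(p(a))$ never precedes $a$. So every cycle of the map $p$ has length two. The edges $ap(a)$ therefore form a forest in which different pairs lie in different trees. Its cost is $2\sigma$ less than the weight of the units. Adding an edge that attains $\zeta$, if there is one, gives cost $\kappa-\Delta$.

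(2) The two units would have to be pairs $ab$ and $cd$. A $4$-cycle has two perfect matchings, so after renaming it contains $ac$ and $bd$. Then $p(a)=b$ puts $c$ before $b$, while $p(d)=c$ puts $b$ before $c$.

(3) An edge at a single has $\eta\le2\sigma$, and an edge between different pairs has $\eta\le\zeta$. This covers all edges that are not pairs.

Now let $ab$ be a pair that has weight below $1$ in some optimal cover. By half-integrality, some optimal cover $\psi$ has $\psi(ab)\le1/2$. We may assume that $\lambda=\eta_{ab}-2(\sigma+\zeta)$ is positive. Obtain $\phi'$ from $\phi$ by adding $\lambda/2$ at $a$ and at $b$, so that $\phi'_a+\phi'_b=1+\lambda$. For any other edge $av$,
$$\phi'_a+\phi'_v\le1+\eta_{av}-\eta_v/2-(\sigma+\zeta)\le1 .$$
The last step holds because $\eta_{av}-\eta_v/2\le\sigma$ if $v$ is a single, and $\eta_{av}\le\zeta$ otherwise. The same holds at $b$. Therefore
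$$\rho-\alpha+\lambda=\phi'(H)\le\sum_{uv\in E(H)}\psi(uv)(\phi'_u+\phi'_v)\le\rho+\lambda/2 .$$
So $\lambda\le2\alpha$, which gives $\eta_{ab}\le2\Delta$.

(4) By half-integrality, some optimal $\psi$ covers $v$ with weight at least $3/2$. Then $\rho\ge\sum_{ab}\psi(ab)(\phi_a+\phi_b)\ge\phi(H)+\phi_v/2$. Hence $x_v\le\nu_v\le2\phi_v\le4\alpha$. ∎

## 4 A Faster Algorithm for Subgraph Counting

### 4.1 An Estimator Built from Thin Instances

**Proposition 4.1.** *With high probability, $T$ can be $(1\pm\varepsilon)$-approximated in time $O^*(m)$ plus $O^*(1)$ detection calls on $(\beta m,T/\beta)$-thin instances, where $\beta=O(1/\varepsilon)$.*

We first treat an $H$-instance with $N$ solutions whose relations have size at most $m$. Given a guess $h\ge1$ and $\delta\in(0,1/2)$, set
$$\beta=\frac{2\,(2^k+4|E(H)|)}{\delta},\qquad J=\max\{0,\lfloor\log_2(\delta h)\rfloor-k\}.$$
Then $h/\beta\le2^J\le h$. Let $\mathcal J$ be the set of vectors of $k$ nonnegative integers with sum $J$, and let $D=\lceil2|\mathcal J|\ln(1/\delta)\rceil$.

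A *trial* picks $j\in\mathcal J$ uniformly and keeps each vertex of $V_a$ independently with probability $2^{-j_a}$. It *succeeds* if

* each $R_{ab}$ retains at most $\beta m\,2^{-j_a-j_b}$ members, and
* at most $\beta^2$ solutions survive.

A trial *through* a solution $\mathbf v$ is the same, except that the vertices of $\mathbf v$ are always kept. Let $\pi(\mathbf v)$ be its success probability.

> **The estimator.**
> 1. Run a trial. If it fails, return $Y=0$.
> 2. For each surviving solution $\mathbf v$, run fresh trials through $\mathbf v$ until one succeeds or $D$ have been run. Let $g(\mathbf v)$ be the number that were run.
> 3. Return $Y=2^J\sum_{\mathbf v}g(\mathbf v)$.

Step 1 is an isolation step in the spirit of [VV86]. Step 2 estimates $1/\pi(\mathbf v)$ by the device known as geometric resampling [NB13].

**Lemma 4.2.** *If $\delta h\le N\le h$, then all but $\delta N$ solutions satisfy $\pi(\mathbf v)\ge1/(2|\mathcal J|)$.*

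*Proof.* Let $P$ be the uniform distribution on solutions, and put $q_a(\mathbf v)=P(v_a\mid v_1,\dots,v_{a-1})$. Since $\prod_aq_a(\mathbf v)=1/N$,
$$\sum_a\lfloor\log_2(1/q_a(\mathbf v))\rfloor\ge\max\{0,\log_2N-k\}\ge J .$$
So there is a vector $j\in\mathcal J$, depending on $\mathbf v$, with $2^{j_a}\le1/q_a(\mathbf v)$ for all $a$.

Let $R$ be one of the relations or the set of all solutions, and let $e\subseteq[k]$ be its set of coordinates. For $S\subseteq e$, let $\mu_S$ be the distribution of the $S$-coordinates of a uniform member of $R$.

Consider a trial through $\mathbf v$ that uses $j$. A member of $R$ that agrees with $\mathbf v$ exactly on $S$ survives with probability $2^{-j(e\setminus S)}$. So the expected number of survivors is at most $|R|\,2^{-j(e)}F_R(\mathbf v)$, where
$$F_R(\mathbf v)=\sum_{S\subseteq e}\frac{\mu_S(\mathbf v_S)}{\prod_{a\in S}q_a(\mathbf v)} .$$

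Under $P$, the term indexed by $S$ has mean
$$\sum_{\mathbf v}\mu_S(\mathbf v_S)\prod_{a\notin S}q_a(\mathbf v)\le1 .$$
To see the inequality, first draw the coordinates in $S$ from $\mu_S$. Then draw each remaining $v_a$, in increasing order of $a$, from $P(\cdot\mid v_1,\dots,v_{a-1})$, and abort if this is undefined. The summand is the probability that this process outputs $\mathbf v$.

Thus $\sum_RF_R$ has mean at most $2^k+4|E(H)|=\delta\beta/2$. By Markov's inequality, it is at most $\beta/2$ for all but $\delta N$ solutions.

Fix such a solution. A trial through it picks the vector $j$ with probability $1/|\mathcal J|$. Given that choice, Markov's inequality and a union bound show that with probability at least $1/2$ every $R$ has at most $\beta|R|2^{-j(e)}$ survivors. The trial then succeeds, because $\beta N2^{-J}\le\beta^2$. ∎

**Lemma 4.3.** *We always have $0\le Y\le\beta^2Dh$. If $N\le h$, then $N-2\delta h\le\mathbb E[Y]\le N$.*

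*Proof.* The first claim follows from $2^J\le h$.

A solution $\mathbf v$ survives with probability $2^{-J}$, whichever $j$ is chosen. So it survives in a successful trial with probability $2^{-J}\pi(\mathbf v)$. Also $\mathbb E[g(\mathbf v)]=\sum_{i=0}^{D-1}(1-\pi(\mathbf v))^i$. Hence
$$\mathbb E[Y]=\sum_{\mathbf v}\big(1-(1-\pi(\mathbf v))^D\big)\le N .$$
If $N<\delta h$, the lower bound is trivial. Otherwise Lemma 4.2 gives $\mathbb E[Y]\ge(1-\delta)^2N\ge N-2\delta h$. ∎

*Proof of Proposition 4.1.* Read all edges using $O(m\log n)$ edge samples. As in color-coding [AYZ95], assign each non-isolated vertex to a uniformly random class $V_a$. Let $R_{ab}$ consist of the edges of the right color between $V_a$ and $V_b$. The number $N$ of solutions satisfies $N\le T$ and $\mathbb E[N]=k^{-k}|\mathrm{Aut}(H)|\,T$.

Take $\delta=\varepsilon/(32k^k)$ and $Z=k^kY/|\mathrm{Aut}(H)|$. If $T\le h$, then $|\mathbb E[Z]-T|\le\varepsilon h/16$ and $0\le Z\le O^*(h)$. Average $O^*(1)$ independent copies of $Z$, each with fresh classes. By Hoeffding's inequality, the average $\widehat T$ satisfies $|\widehat T-T|\le\varepsilon h/8$ with high probability.

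Start from $h=(2m)^k$. If $\widehat T\ge h/4$, output $\widehat T$. In that case $T\ge h/8$, so the error is at most $\varepsilon T$. Otherwise $T<h/2$, and we halve $h$ and repeat. Thus $h\ge T$ throughout, and there are $O(\log m)$ rounds.

To implement a trial, first check the sizes of the relations. If they pass, the sample and all its subinstances are $(\beta m,T/\beta)$-thin, with $w_a=2^{j_a}$. List solutions by repeatedly halving the classes and discarding subinstances in which detection finds nothing. Stop once more than $\beta^2$ solutions have appeared. This takes $O(\beta^2\log m)$ calls. A randomized detector is repeated to make its error negligible. ∎

### 4.2 Detection with Matrix Multiplication

We return to the setting of Section 3. For a row of Theorem 1 with $M=m^\mu$, our goal is the exponent $\mu+\theta(\kappa-\mu)$. Exhaustive search achieves this when $\kappa\le\mu$.

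**Lemma 4.4 (Row 1).** *Detection has exponent $2+\frac\omega3(\kappa-2)$.*

*Proof.* Take the star forest of Lemma 3.2, rooted at the centers, and let $B\le\kappa$ be its cost. If $B\le2$, exhaustive search suffices. Otherwise put $L=(B-2)/3$. By (1), every vertex has weight at most $1$, and so does a root together with any one of its leaves.

Add whole stars to $S_1$ as long as its weight stays below $L$. Consider the first star that would bring the weight to $L$ or more.

* If its leaves alone would not do so, add the whole star.
* Otherwise put its root in $S_0$, and add its leaves to $S_1$ one at a time until the weight reaches $L$. Treat the unused leaves as one-vertex stars from now on, keeping their weights.

In both cases $S_1$ has weight at least $L$, and we have used up weight at most $L+1$. Fill $S_2$ in the same way. The remainder has weight at least $B-2(L+1)=L$ and forms $S_3$. Lemma 3.3 gives exponent $B-\gamma L=2+\frac\omega3(B-2)$. ∎

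**Lemma 4.5 (Rows 2 and 3).** *Detection has exponent $\frac{6\kappa+\gamma\mu}{6+\gamma}$, where $\mu=\frac{2\omega}{\omega+1}$. If $H$ has no blocking triangle and $\kappa\ge1$, it also has exponent $\kappa-\frac{\gamma}{10-\gamma}(\kappa-1)$.*

*Proof.* Let $H'$ be the subgraph induced by the two heaviest units, or $H'=H$ if there is only one unit. Let $r$ be the total weight of the other units. We have three algorithms.

* Exhaustive search along the forest of Lemma 3.4(1) has exponent $E_1=\kappa-\Delta$.
* Dealing the units into three bins has exponent $E_2=\kappa-\alpha+\sigma-\gamma r/3$, by Fact 2.4 and Lemma 3.3.
* We can enumerate the valid assignments outside $H'$. For each, we discard incompatible vertices and solve the remaining $H'$-instance. If that takes exponent $e\ge1$, the total is $E_3=r+e$.

Averaging with weights $3,3,\gamma$ gives
$$\min_iE_i\le\frac{6\kappa-6\alpha+\gamma e}{6+\gamma}. \tag{2}$$

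The graph $H'$ has at most four vertices, and by Lemma 3.4(2) it has no $4$-cycle. So it has at most one cycle, a triangle. A pattern vertex of degree at most one can be eliminated in near-linear time, by filtering the class of its neighbor if it has one. What remains is a triangle or nothing. By Fact 2.3 we may take $e=\mu$, which proves the first claim.

Now suppose that $H$ has no blocking triangle. If $H'$ is a forest, take $e=1$. If its triangle has a vertex $v$ as in Lemma 3.4(4), try each member of $V_v$ in turn and take $e=1+4\alpha$. Whenever $e\le1+4\alpha$, the right side of (2) is at most $\kappa-\frac{\gamma}{6+\gamma}(\kappa-1)$. This suffices because $6+\gamma\le10-\gamma$.

In the remaining case, write the triangle as $abc$ with $ab$ a pair. It is not blocking, so some optimal cover gives $ab$ weight less than $1$. By Lemma 3.4(3), all three of its edges have $\eta\le2\Delta$. Thus any two of $x_a,x_b,x_c$ sum to at most $1+2\Delta$. Since $x_c$ is at most the weight of its unit, we also have
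$$x_a+x_b+x_c\le(\kappa-\alpha+\sigma-r)+\eta_{ab}\le\kappa+3\Delta-r .$$

By Fact 2.3, the triangle can be solved with exponent $\gamma(1+2\Delta)+(1-\gamma)(\kappa+3\Delta-r)$. If this is at most $1$, take $e=1$ as before. Otherwise
$$E_3\le\kappa-\gamma(\kappa-1)+\gamma r+(3-\gamma)\Delta,\qquad E_2\le\kappa+\Delta-\gamma r/3 .$$
Therefore $(6-\gamma)E_1+3E_2+E_3\le(10-\gamma)\kappa-\gamma(\kappa-1)$, and the second claim follows. ∎

**Lemma 4.6 (Row 4).** *If $H$ is a clique with $k\ge6$, detection has exponent $1+\frac\omega3(\kappa-1)$.*

*Proof.* Suppose first that every $y_a\le1/2$. The numbers $u_a=1/2-y_a$ lie in $[0,1/2]$ and sum to $\kappa$. Deal them into bins $S_1,S_2,S_3$ as in Fact 2.4, so that $u(S_i)\ge(\kappa-1)/3$. Each $S_i$ is a clique on at least two vertices. By Lemma 3.2 it has a spanning forest of cost at most $u(S_i)$. Now apply Lemma 3.3.

Otherwise some $y_d>1/2$. The spanning star centered at $d$ has cost
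$$B\le\nu_d+(k-1)(1-\nu_d)-y(H)\le\kappa .$$
Each leaf has weight at most $1-\nu_d\le1/2-x_d$. Take $S_0=\{d\}$ and deal the leaves into three bins. Each bin receives at least $(B-1)/3$, and Lemma 3.3 applies again. ∎

### 4.3 Detection without Matrix Multiplication

**Lemma 4.7 (Row 5).** *There is $c=c(H)\in(0,1)$ such that combinatorial detection has exponent $\kappa-c\,(\kappa-\chi)$, where $\chi=\chi(H)$.*

*Proof.* Let $P_1,P_2\subseteq V(H)$ be disjoint, possibly empty, with no edge between them. We can list the solutions of $H-P_1$ and of $H-P_2$ along spanning forests, and sort the two lists to find members that agree on their common vertices. The exponent is the larger of the two forest costs.

Let $f(x,y)$ be $\kappa$ minus the best exponent obtainable in this way. This is a nonnegative, continuous, piecewise linear function on the polytope
$$\{x,y\ge0:\ x_a+y_a+y_b\le1\text{ whenever }ab\in E(H)\}.$$

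It suffices to show that $f=0$ implies $\kappa\le\chi$. Indeed, subdivide the domain into finitely many polytopes on which $f$ is affine. For small $c>0$, the inequality $f\ge c(\kappa-\chi)$ then holds at all their vertices, and hence everywhere.

So suppose $f=0$. By Lemma 3.4(1), $\Delta=0$. Thus the units have total weight $\kappa$, every single has $\eta_v=0$, and
$$\nu_u+\nu_v\le1\quad\text{for every edge $uv$ that is not a pair.} \tag{3}$$
Write each pair as $ab$ with $\nu_a\ge\nu_b$. Redefine $\phi_b=\nu_b$ and $\phi_a=1-\nu_b$, keeping $\phi_v=\nu_v$ on singles. By (3), $\phi$ is still feasible. Its sum is unchanged, so it is optimal.

*Pieces.* We define vertex sets called pieces, each with a host and an interval.

* Each vertex $v$ with $x_v>\eta_v$ gives the piece $\{v\}$, with host $v$ and interval $(0,x_v-\eta_v)$.
* Each pair $ab$ gives the piece $\{a,b\}$, with host $b$ and interval $(1-\nu_a,\nu_b)$. This interval has length $\eta_{ab}$.

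The lengths sum to $\kappa$. The intervals hosted by $v$ are disjoint and lie in $(0,\phi_v)$. Every vertex of a piece hosted by $v$ has $\nu\ge\phi_v$.

Deleting a piece strictly lowers the cost of the forest of units. Since $f=0$, any two pieces in different units are therefore joined by an edge.

*Levels.* For $\lambda\in(0,1)$, let $Q_\lambda$ be the set of hosts of intervals that contain $\lambda$. We make three observations.

First, $Q_\lambda$ is a clique. Two hosts in the same unit are adjacent. For hosts $u,v$ in different units, take an edge $u'v'$ joining their pieces. Both $\nu_{u'}$ and $\nu_{v'}$ exceed $\lambda$. If $u'\ne u$, then the piece is a pair and $\nu_{u'}>1-\lambda$, contradicting (3). So $u'=u$, and likewise $v'=v$.

Second, $|Q_\lambda|\le2\chi$. For $t\in(0,1)$, consider the standard threshold rounding
$$\phi^t_v=\tfrac12\big(\mathbf 1[\phi_v>t]+\mathbf 1[\phi_v>1-t]\big).$$
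It is feasible, and its average over $t$ is $\phi$. So it is optimal for almost every $t$. For such a $t<\lambda$, it is at least $1/2$ on every vertex of the clique $Q_\lambda$.

Third, if $u\in Q_\lambda$ and $v\in Q_{1-\lambda}$, then $u=v$. Otherwise $\phi_u+\phi_v>1$ shows that they lie in different units, and an edge joining their pieces violates (3).

Since $\chi\ge1$, these observations give $|Q_\lambda|+|Q_{1-\lambda}|\le2\chi$. Hence
$$\kappa=\int_0^{1/2}\big(|Q_\lambda|+|Q_{1-\lambda}|\big)\,d\lambda\le\chi .\qquad∎$$

The next proof combines the two cycle-finding methods of [AYZ97], with a meeting point chosen to suit the instance.

**Lemma 4.8 (Rows 6 and 7).** *For $H=C_k$, combinatorial detection has exponents $1+\frac{2(\kappa-1)}{k-1}$ and $\frac{2\kappa+k}{k+1}$.*

*Proof.* Number the cycle $0,1,\dots,k$, where $k$ is a second name for $0$. Choose the numbering so that $\xi=x_0$ is the smallest $x_a$. Trying each member of $V_0$ and propagating around the cycle has exponent $1+\xi$.

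Alternatively, let $A_i$ and $B_i$ be the costs of the paths $0,\dots,i$ and $i,\dots,k$. Listing both paths and matching their endpoints has exponent $\max\{A_i,B_i\}$. We have $A_0\le B_0$ and $A_k\ge B_k$. Let $i\ge1$ be least with $A_i\ge B_i$. Splitting at $i$ or at $i-1$ gives exponent $\min\{A_i,B_{i-1}\}$.

Put $s'_j=x_{j-1}+x_j-\eta_{j-1,j}$. By (1), $\sum_js'_j\le k-2y(H)=2\kappa$. Therefore
$$A_i+B_{i-1}=\sum_{j=1}^ks'_j+s'_i-\sum_{j=1}^{k-1}x_j\le2\kappa+s'_i-\sum_{j=1}^{k-1}x_j .$$

Using $s'_i\le x_{i-1}+x_i$, the exponent is at most $\kappa-(k-3)\xi/2$. Averaging this with $1+\xi$, with weights $2$ and $k-3$, gives the first bound.

Using $s'_i\le1$, the exponent is at most $\kappa+\frac12-(k-1)\xi/2$. Averaging this with $1+\xi$, with weights $2$ and $k-1$, gives the second. ∎

### 4.4 The Final Algorithm

*Proof of Theorem 1.* Run the algorithm of [AKK19] for $m$ steps. If it stops, we have spent time at most $\min\{m,O^*(K)\}$. This meets every stated bound because $M\ge m$.

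Otherwise $m=O^*(K)$ with high probability. We then apply Proposition 4.1, which makes $O^*(m)$ queries. Each call is on an $(m',t)$-thin instance with $m'=\beta m$ and $(m')^\rho/t=O^*(K)$. Split the instance by Lemma 3.1. On each subinstance, use whichever of the finitely many procedures above has the smallest exponent.

Exhaustive search gives total time $O^*(m+K)$. Lemmas 4.4–4.8 give $O^*(m+M^{1-\theta}K^\theta)$. In both bounds the term $m$ is absorbed, since $m=O^*(K)$ and $m\le M$. ∎

**Extension to database joins.** Theorem 1 allows edge colors, so it covers joins of binary relations. Lemmas 4.2 and 4.3 hold for relations of any arity, with $\sum_e2^{|e|}$ in place of $4|E(H)|$. Thinness then means $|R_e|\prod_{a\in e}w_a\le m$. The duplication in Lemma 5.1 below also works unchanged. Thus, up to an additive $O^*(m)$, size estimation for any self-join-free join is equivalent to testing thin instances for emptiness.

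## 5 Lower Bounds

Throughout this section, $H$ is a core with at least two edges. View an $H$-instance as a graph in which $R_{ab}$ has the color of $ab$.

The copies of $H$ in this graph correspond bijectively to the solutions. Indeed, an embedding of $H$ followed by the projection $V_a\mapsto a$ is an endomorphism of $H$, hence an automorphism. Composing the embedding with the inverse of that automorphism gives a solution with the same image.

### 5.1 The Optimal Exponent

**Lemma 5.1.** *Detection on an $(m,t)$-thin instance reduces, in time $O(m)$, to one $(1\pm\frac14)$-approximation in a graph with $O(m)$ edges and at least $t$ copies of $H$.*

*Proof.* We may assume that no relation is empty and no vertex is isolated. Let $N$ be the number of solutions. Add one new solution on fresh vertices. Then replace every vertex of $V_a$ by $w_a$ twins.

Each relation now has at most $2m$ members. The number of copies is $(N+1)W$, where $W=\prod_aw_a\ge t$. The approximation distinguishes $N=0$ from $N\ge1$. ∎

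The next lemma adapts the hidden-edge constructions of [ER18, AKK19].

**Lemma 5.2.** *We have $c_H(\tau)\ge\min\{1,\rho-\tau\}$.*

*Proof.* Take an optimal $\phi$ and an edge $ab$ with $\phi_a+\phi_b=1$. Use classes of size $\lceil m^{\phi_v}\rceil$, and make every relation other than $R_{ab}$ complete.

For each $(u,v)\in V_a\times V_b$, add two private vertices $p,q$. If $(u,v)$ is *marked*, add the edges $uv$ and $pq$. Otherwise add $up$ and $vq$.

Private vertices lie in no copy of $H$. In the colored problem, we ensure this by giving their edges an unused color. In the uncolored problem, it holds because a core with at least two edges has minimum degree at least two.

The graph has $\Theta(m)$ edges, and its degrees do not depend on the marks. Each query can be answered by inspecting at most one mark. So distinguishing zero marks from $s$ marks takes $\Omega(m/s)$ queries.

Each mark creates the same number of copies, at least $m^{\rho-1}$. Add a disjoint fixed graph of the same kind with $s$ marks. The two cases now both have at least $sm^{\rho-1}$ copies, and their counts differ by a factor of two. Take $s=\lceil m^{\tau-\rho+1}\rceil$. ∎

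*Proof of Theorem 2.* The upper bounds follow from [AKK19] and Proposition 4.1. For $\tau\ge\rho-1$, Lemma 5.2 gives the matching lower bound. For $\tau\le\rho-1$, it gives $c_H(\tau)\ge1$. Lemma 5.1 then gives $d_H(\tau)\le\max\{1,c_H(\tau)\}=c_H(\tau)$. ∎

### 5.2 Explicit Hard Instances

In each construction below we specify a vector $y$ and take $w_a=\lfloor m^{y_a}\rfloor$. Then $\prod_aw_a=\Omega(m^{y(H)})$. Classes that are not specified consist of one vertex, and relations that are not specified are complete.

*Proof of Theorem 3.* For $\kappa\le1$, the lower bounds are Lemma 5.2. So assume $\kappa>1$.

(1) If $\kappa>\chi$, Row 5 gives an exponent smaller than $\kappa$.

If $\kappa\le\chi$, take $Q$ and $\phi$ that attain $\chi$. Then $q=|Q|\ge3$. Put $x_a=\phi_a\kappa/\chi$ for $a\in Q$ and $x_a=0$ elsewhere, and let $y=\phi-x$.

Take a $q$-partite graph with $m$ vertices in each part, with parts indexed by $Q$. Cut part $a$ into blocks of size $\lfloor m^{x_a}\rfloor$. There are $O(m^{q-\kappa})$ ways to choose one block from each part. Each choice gives an $(m,\Omega(m^{\rho-\kappa}))$-thin instance whose solutions are the $q$-cliques in those blocks.

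By Lemma 5.1, counting with exponent below $\kappa$ would detect $q$-cliques with exponent below $q$.

(2) The upper bound is Row 6. For the lower bound, put $\xi=(\kappa-1)/\ell\le1/2$. Write the cycle as $a,c_1,\dots,c_{2\ell-1},b$.

Take a tripartite graph with parts of sizes $\sqrt m$, $\sqrt m$ and $m^\xi$. Use the first two parts as $V_a$ and $V_b$, and a copy of the third as each $V_{c_i}$. Join consecutive copies by the identity matching, and use the edges of the graph for the other three relations. Solutions correspond to triangles.

Set $y_a=y_b=0$. Set $y_{c_i}=1/2-\xi$ for odd $i$, and $y_{c_i}=1/2$ for even $i$. The instance is thin, with $y(H)=\rho-1-\ell\xi=\rho-\kappa$. By Lemma 5.1 and the block argument of part (1), counting with exponent below $1+\xi$ would give truly subcubic triangle detection. ∎

**Proposition 5.3.** *Suppose $H$ has a blocking triangle. Then there are $p\in(0,1)$ and $\xi_0>0$ such that the following holds for all $0<\xi\le\xi_0$. If $c_H(\rho-1-\xi)<1+\xi$, then triangles can be detected with exponent below $1+\xi$ in tripartite graphs that have parts of sizes $m^{p+\xi_0}$, $m^{1-p+\xi_0}$ and $m^\xi$, and $m$ edges between the first two parts.*

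*Proof.* Let $abc$ be blocking, and take $\phi$ from Fact 2.2. Then $\phi_a,\phi_b,\phi_c>0$ and $\phi_a+\phi_b=1$. Every other edge at $a$ or $b$ has cover weight zero, and hence positive slack. Let $\xi_0$ be the minimum of $\phi_c$ and these slacks, and let $p=\phi_a$.

Place the tripartite graph on $a,b,c$. Set $y_a=y_b=0$, $y_c=\phi_c-\xi$, and $y_v=\phi_v$ elsewhere. The instance is thin, with $y(H)=\rho-1-\xi$. Now apply Lemma 5.1. ∎

The exponent $1+\xi$ is that of testing each of the $m$ edges against each vertex of the small part. Alman and Vassilevska Williams [AV26] recently beat such exhaustive search when the density between the large parts is the inverse square root of the size of the small part. For $\xi\ll\xi_0$ the graphs above are far sparser, and we know of no faster algorithm.
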